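\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\sym}[1]{\mathrm{Sym}(#1)}
\newcommand{\alt}[1]{\mathrm{Alt}(#1)}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\core}{\mathrm{core}}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\bx}{\mathbf x}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bu}{\mathbf u}

\title{The monoidal intervals of permutation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 08A40; Secondary 20B05}

\begin{document}

\begin{abstract}
The clones on a finite set with a given monoid of unary operations form an interval in the lattice of clones. In 1986 Szendrei asked for a classification of transformation monoids by the cardinality of this interval. Here we solve her problem for permutation groups. On three or more points, the interval has the cardinality of the continuum exactly when the group is intransitive. For a transitive group it is finite or countably infinite, and we give a group-theoretic criterion that separates the two cases. We also show that every clone whose unary operations form a transitive group is finitely related, and that it contains a Mal'cev operation whenever it contains a Taylor operation.
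\end{abstract}

\maketitle

\section{Introduction}

One of the founding results of universal algebra is Post's description \cite{post} of the countably many clones on a two-element set. Nothing comparable is expected for larger sets, since Janov and Mu\v{c}nik \cite{janov} found continuum many clones on three elements. One therefore divides the lattice of clones into natural pieces and asks which pieces are small. In this paper we answer this question for the pieces that are labelled by permutation groups. We begin with some background.

A \emph{clone} on a finite set $\Omega$ is a set of operations $\Omega^n\to\Omega$, $n\geqslant 1$, that contains the projections and is closed under composition. Its unary members form a transformation monoid. The clones whose unary part is a given monoid $M$ form an interval $\Int(M)$, called a \emph{monoidal interval}, and $M$ is \emph{collapsing} if $|\Int(M)|=1$. Szendrei \cite{szbook} posed the problem of classifying transformation monoids according to the cardinality of $\Int(M)$. Results for particular families of monoids, and for sets of size three and four, can be found in \cite{dorman,krokhin}. The case where $M$ is a group has a special place, because the polymorphism clone of every finite core lies in such an interval.

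The main results on the intervals of permutation groups have been sufficient conditions for collapse. P\'alfy and Szendrei \cite{palfysz} proved that non-regular quasiprimitive groups are collapsing, and Kearnes and Szendrei \cite{ks} extended this to a wider class of groups. The same question led Bereczky and Mar\'oti \cite{bermar} to study semiprimitive groups. More recently, Marimon and Pinsker \cite{marimon} have studied the minimal operations above an arbitrary permutation group. In another direction, the \emph{simple} algebras whose unary term operations form a transitive group are known, by Bergman and McKenzie \cite{bergman} in the congruence distributive case and by Szendrei \cite{szsimple} in general.

Our first theorem covers all permutation groups. For $G\leqslant\sym{\Omega}$ and a subgroup $K$ of $G$, let $\core_G(K)$ be the largest normal subgroup of $G$ contained in $K$, and set
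$$L(K)=\{g\in\core_G(K)\mid g\omega=\omega \text{ for all }\omega\in\Omega\text{ with }G_\omega\nleqslant K\}.$$

\begin{thm}\label{thm:main}
Let $\Omega$ be a finite set with $|\Omega|\geqslant 3$ and let $G\leqslant\sym{\Omega}$.
\begin{enumerate}[(a)]
\item If $G$ is transitive and there is no proper subgroup $K$ for which $L(K)$ has an abelian composition factor, then $\Int(G)$ is finite. Each of its members is generated by operations of arity at most $|G|^2+2$.
\item If $G$ is transitive and $L(K)$ has an abelian composition factor for some proper subgroup $K$, then $\Int(G)$ is countably infinite.
\item If $G$ is intransitive, then $|\Int(G)|=2^{\aleph_0}$.
\end{enumerate}
\end{thm}

In case (a) the bound on arities reduces the determination of $\Int(G)$ to a finite search. Hence $|\Int(G)|$ can be computed for every finite permutation group. Part (c) is an elementary construction, which we include for completeness and without a claim of novelty. The substance of the theorem lies in (a) and (b), which rest on the following result. A clone is \emph{finitely related} if it consists of all operations that preserve some finite set of relations.

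\begin{thm}\label{thm:related}
Let $G$ be a finite transitive permutation group. Then $\Int(G)$ satisfies the descending chain condition, and every clone in $\Int(G)$ is finitely related.
\end{thm}

Aichinger, Mayr and McKenzie \cite{amm} proved that clones with an edge operation are finitely related. The clones in Theorem~\ref{thm:related} need not have an edge operation, or even a Taylor operation, so their theorem does not apply. We show instead that these clones are generated by operations of bounded arity together with operations that are bijective in one variable (Theorem~\ref{thm:generation}). The latter form groups under composition, and this allows us to use a chain condition of Aichinger and Mayr \cite{am}.

Recall that a \emph{Taylor operation} is an idempotent operation satisfying a set of identities that no projection on a two-element set satisfies. A \emph{Mal'cev operation} is one satisfying $p(x,y,y)=p(y,y,x)=x$. Our structure theory also gives the following.

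\begin{thm}\label{thm:taylor}
Let $G$ be a finite transitive permutation group. If a clone in $\Int(G)$ contains a Taylor operation, then it contains a Mal'cev operation.
\end{thm}

Thus the constraint satisfaction problem of a finite core of finite signature with a transitive automorphism group is either NP-complete, by \cite{bjk}, or is solved by the algorithm of Bulatov and Dalmau \cite{bd}.

In Section~\ref{sec:prelims} we transfer the clones from $\Omega$ to $G$, where we can argue by induction through quotients by normal subgroups. Section~\ref{sec:structure} describes one step of this induction. Theorems~\ref{thm:related} and \ref{thm:taylor} are proved in Section~\ref{sec:generation}, and Theorem~\ref{thm:main} in Sections~\ref{sec:transitive} and \ref{sec:intransitive}. We finish with examples and open problems. The Classification of the Finite Simple Groups is not used.

\section{Preliminaries}\label{sec:prelims}

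All groups and algebras are finite, and permutations act on the left. We write $\bx=(x_1,\dots,x_n)$, and $\C^{(n)}$ denotes the set of $n$-ary members of a clone $\C$. A \emph{minor} of a function $f$ is a function $f^\sigma=f(x_{\sigma(1)},\dots,x_{\sigma(n)})$.

An algebra is \emph{affine} if there is an abelian group structure on it for which $x-y+z$ is a term operation and every term operation has the form $\sum r_ix_i+c$, where the $r_i$ are endomorphisms of the group. An algebra with no proper subalgebras is \emph{quasiprimal} if its term operations are all the operations that commute with its automorphisms. We use the following three theorems.

\begin{thm}[Szendrei \cite{szsimple}]\label{thm:sz}
A finite simple algebra with surjective basic operations and no proper subalgebras is quasiprimal, or affine, or isomorphic to an algebra term equivalent to a matrix power of a unary algebra whose operations are permutations.
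\end{thm}

\begin{thm}[Aichinger and Mayr {\cite[Section 5]{am}}]\label{thm:am}
Let $A$ be a finite set and let $U$ be a finite group. Consider the families $(\Gamma_n)_{n\geqslant1}$ that are closed under taking minors and in which each $\Gamma_n$ is a subgroup of $U^{A^n}$. These families satisfy the descending chain condition.
\end{thm}

\begin{thm}[Baker and Pixley \cite{bp}]\label{thm:bp}
Let $A$ and $I$ be finite non-empty sets and let $F\subseteq A^I$ be closed under a majority operation on $A$, applied pointwise. If $f\in A^I$ agrees with some member of $F$ on each subset of $I$ of size at most two, then $f\in F$.
\end{thm}

We pair the last theorem with the following standard observation.

\begin{lem}\label{lem:minor}
Let $\ba,\bb\in A^n$ and let $J$ be a set of at most two indices. There is a map $\sigma$ of $\{1,\dots,n\}$ into itself, with image of size at most $|A|^2+2$, such that $a_{\sigma(i)}=a_i$ and $b_{\sigma(i)}=b_i$ for all $i$, and $\sigma^{-1}(j)=\{j\}$ for $j\in J$. In particular, every function $f$ on $A^n$ agrees with $f^\sigma$ at $\ba$ and $\bb$.
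\end{lem}
\begin{proof}
Partition the indices outside $J$ according to the pair $(a_i,b_i)$, map each part to one of its members, and fix the elements of $J$.
\end{proof}

We need two facts about groups. The first is the well-known fact that the normal closure of a subnormal subgroup $L$ has no composition factors other than those of $L$. The second is proved by a familiar commutator argument (compare \cite{maurer}).

\begin{lem}\label{lem:subdirect}
Let $N$ be a group with no abelian composition factor, let $I$ be a finite set and let $P\leqslant Q\leqslant N^I$. Suppose that $P$ projects onto $N$ in each coordinate, and that $P$ and $Q$ have the same projection to each pair of coordinates. Then $P=Q$.
\end{lem}
\begin{proof}
Let $I=\{0,\dots,t\}$, where we may assume that $t\geqslant2$. By induction $P$ and $Q$ have the same projection to $\{1,\dots,t\}$. So it suffices to show that $P$ contains each $q\in Q$ that is trivial outside $0$. For $i\geqslant1$ let $A_i=\{p(0)\mid p\in P,\ p(i)=1\}$. Then $A=\bigcap A_i$ is normal in $N$ and contains $q(0)$. Since $A$ is perfect, it is generated by the commutators $[a_1,\dots,a_t]$ with $a_i\in A$. Choose $p_i\in P$ with $p_i(0)=a_i$ and $p_i(i)=1$. Then $[p_1,\dots,p_t]$ is trivial outside $0$ and has value $[a_1,\dots,a_t]$ at $0$. Hence $q\in P$.
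\end{proof}

\begin{defn}
Let $G$ be a group. A \emph{$G$-clone} is a clone $\C$ on the set $G$ that contains the left translations and whose members satisfy
$$f(x_1g,\dots,x_ng)=f(x_1,\dots,x_n)g\qquad\text{for all }g\in G.$$
A subgroup of $G$ is \emph{invariant} if $\C$ preserves the partition of $G$ into its left cosets.
\end{defn}

The unary members of a $G$-clone $\C$ are the left translations, and $f\in\C$ is idempotent if and only if $f(1,\dots,1)=1$. Every partition preserved by $\C$ consists of the left cosets of an invariant subgroup. The inner automorphisms of $G$ normalise $\C$, and the invariant subgroups are closed under conjugation, intersection and join. If $N$ is an invariant normal subgroup, then $\C$ induces a $G/N$-clone, which we denote by $\C/N$.

For $f\in\C^{(n)}$ and $\ba\in G^n$ we define the \emph{local operation}
$$f_\ba(\bx)=f(\ba)^{-1}f(a_1x_1,\dots,a_nx_n).$$
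It is an idempotent member of $\C$. Local operations obey a chain rule: if $h=f(g_1,\dots,g_n)$, then
\begin{equation}\label{eq:chain}
h_\ba=f_\bb\big((g_1)_\ba,\dots,(g_n)_\ba\big),\qquad\text{where } \bb=(g_1(\ba),\dots,g_n(\ba)).
\end{equation}

\begin{lem}\label{lem:transfer}
Let $G\leqslant\sym{\Omega}$ be transitive. Then $\Int(G)$ is isomorphic to the lattice of $G$-clones for which the point-stabilisers are invariant. Corresponding clones are isomorphic.
\end{lem}
\begin{proof}
Let $f$ belong to a clone in $\Int(G)$. Composition with members of $G$ defines an operation $F$ on $G$ with
\begin{equation}\label{eq:transfer}
F(g_1,\dots,g_n)\omega=f(g_1\omega,\dots,g_n\omega)\qquad\text{for all }\omega\in\Omega.
\end{equation}
This operation commutes with right translations and preserves the left coset partition of each $G_\omega$. The map $f\mapsto F$ respects composition, and it is injective since $G$ is transitive. Conversely, let $F$ be an operation on $G$ with these two properties. Then \eqref{eq:transfer}, for one fixed $\omega$, defines an operation $f$ on $\Omega$, and right translation shows that \eqref{eq:transfer} holds for all $\omega$.
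\end{proof}

When $G$ is transitive, we shall regard the members of $\Int(G)$ as $G$-clones whenever this is convenient.

\section{Structure theory for $G$-clones}\label{sec:structure}

We first specialise Theorem~\ref{thm:sz} to our situation.

\begin{lem}\label{lem:simple}
Let $S$ be a simple algebra whose unary term operations form a transitive group $T$. Then $S$ has one of the following types.
\begin{enumerate}
\item[\textbf{U}] Every term operation depends on only one variable.
\item[\textbf{A}] $S$ is a faithful module for a simple ring $R$, and the term operations are the maps $\sum r_ix_i+c$ with $r_i\in R$, $\sum r_i=1$ and $c\in S$.
\item[\textbf{Q}] $T$ is regular and, on identifying $S$ with $T$, the term operations are all the operations that commute with right translations.
\end{enumerate}
\end{lem}
\begin{proof}
Every term operation is surjective, since its diagonal lies in $T$. There are no proper subalgebras, since $T$ is transitive. So Theorem~\ref{thm:sz} applies. A matrix power of exponent $e\geqslant2$ has the non-bijective unary term operation $(u_1,\dots,u_e)\mapsto(u_1,\dots,u_1)$, so the third alternative gives type U.

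Suppose that $S$ is quasiprimal. Its automorphism group centralises $T$ and is therefore semiregular. If it had more than one orbit, then it would commute with a non-bijective map. Hence it is regular, $T$ is its centraliser, and we have type Q.

Suppose that $S$ is affine. The endomorphisms $r$ for which $y+r(x-y)$ is a term operation form a ring $R$. This ring contains every coefficient of every term operation $f$, as we see from $f(y,\dots,x,\dots,y)-f(y,\dots,y)+y$. Now $S$ is a faithful simple $R$-module, so the finite ring $R$ is simple. Let $J$ be the set of $r$ such that $x\mapsto(1+r)x+c$ lies in $T$ for some $c$. Applying $x-y+z$ and $y+s(x-y)$, $s\in R$, to members of $T$ shows that $J$ is a left ideal. If $J\neq0$, then $J$ contains a non-zero idempotent $e$, and $1-e$ is not invertible, a contradiction. Thus $T$ is the group of translations, and we have type A.
\end{proof}

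\begin{lem}\label{lem:recover}
Let $S$ be as in Lemma~\ref{lem:simple} and let $\mathcal H$ be a set of binary term operations $h(y,x)$ that contains the projection $y$. Suppose that $\mathcal H$ is closed under applying idempotent term operations to its members, and under $h\mapsto h(y,t(y,x))$ for every binary term operation $t$. If some $h\in\mathcal H$ depends on $x$, then $\mathcal H$ contains the projection $x$.
\end{lem}
\begin{proof}
In type U we have $h=ax$ with $a\in T$, and we take $t=a^{-1}x$. In type A the members of $\mathcal H$ have the form $y+r(x-y)+c$, and the elements $r$ that occur form a non-zero two-sided ideal of $R$. So $\mathcal H$ contains $x+c$ for some $c$, and we take $t=x-c$.

In type Q, right translation shows that $h(y,\cdot)$ is non-constant for every $y$. Let $h_1,\dots,h_l$ be all the operations $h(y,t(y,x))$, and consider the map
$$(y,x)\mapsto(y,h_1(y,x),\dots,h_l(y,x)).$$
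For fixed $y$, the function $t(y,\cdot)$ can be chosen arbitrarily. Hence this map is injective and its image contains no constant tuple. It also commutes with right translations. So there is an idempotent term operation $q$ with $q(y,h_1,\dots,h_l)=x$.
\end{proof}

For the rest of this section we work under the following assumption.
\begin{center}
\textbf{Hypothesis:} $\C$ is a $G$-clone, and $N$ is minimal among\\ the non-trivial invariant normal subgroups of $G$.
\end{center}
We write $\equiv$ for congruence modulo $N$. For operations, $f\equiv g$ means that $f(\bx)\equiv g(\bx)$ for all $\bx\in G^n$.

The members $f$ of $\C$ with $f(1,\dots,1)\in N$ restrict to an $N$-clone $\C_N$. Choose a maximal proper $\C_N$-invariant subgroup of $N$, and let $K_1,\dots,K_r$ be its $G$-conjugates. Their intersection $K$ is normal in $G$ and is $\C_N$-invariant. For $f\in\C^{(n)}$, $\ba\in G^n$ and $\bu\in K^n$ we have $f(a_1u_1,\dots,a_nu_n)=f(\ba)f_\ba(\bu)\in f(\ba)K$. Thus $K$ is $\C$-invariant, and the minimality of $N$ gives
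\begin{equation}\label{eq:meet}
K_1\cap\dots\cap K_r=1.
\end{equation}

Under the operations of $\C_N$, each coset space $S_j=N/K_j$ is a simple algebra to which Lemma~\ref{lem:simple} applies. By conjugation these algebras have the same type, which we call the \emph{type of $N$}. In types A and Q the group $N$ induces a regular group on $S_j$, so $K_j$ is normal in $N$. If $f\in\C$ satisfies $f(1,\dots,1)\in N$ and induces idempotent operations on some of the $S_j$, then the idempotent operation $f(1,\dots,1)^{-1}f$ induces the same operations on them. We use this without further mention.

\begin{lem}\label{lem:m}
If $N$ has type A or Q, then there is $m\in\C$ such that $m(x,y,z)=xy^{-1}z$ whenever $x\equiv y\equiv z$.
\end{lem}
\begin{proof}
By right translation and \eqref{eq:meet}, it suffices to find an idempotent $m$ that induces $xy^{-1}z$ on every $S_j$. For each single $j$ there is an idempotent $m_j\in\C$ that does so on $S_j$.

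Suppose that the type is A. Then $N$ is abelian, and we write it additively. By \eqref{eq:meet} the members of $\C_N$ are affine maps. Assume inductively that the idempotent operation $m$ is correct on $S_1,\dots,S_{j-1}$. We work in the image $V$ of $N$ in $S_1\times\dots\times S_j$. Let $V_0$ be the kernel of the projection of $V$ to the first $j-1$ factors. On $V$ we have
$$m(x,y,z)=x-y+z+\alpha(x-y)+\beta(z-y),$$
where $\alpha$ and $\beta$ are endomorphisms with images in $V_0$. Also $m_j$ agrees with $x-y+z$ on each coset of $V_0$. Therefore
\begin{align*}
m_j(m(w,x,x),m(w,y,y),w)&=w-\alpha(x-y),\\
m_j(m(z,z,w),m(y,y,w),w)&=w-\beta(z-y).
\end{align*}
Applying these two operations in turn to $w=m(x,y,z)$ gives $x-y+z$ on $V$, which completes the induction.

Suppose that the type is Q, and let $i\neq j$. We claim that some idempotent $e_{ij}(y,x)\in\C$ induces $y$ on $S_i$ and $x$ on $S_j$. Pick $a\in K_i\setminus K_j$. Let $q(u,v,y,x)\in\C$ be idempotent and induce on $S_j$ the operation with value $y$ if $u=v$ and $x$ otherwise. Then $p=q(y,y,y,x)$ and $p'=q(y,ay,y,x)$ induce $y$ and $x$ respectively on $S_j$, and they induce the same idempotent operation on $S_i$. If this operation is $y$, then $p'$ proves the claim. Otherwise it depends on $x$. In that case apply Lemma~\ref{lem:recover} to the operations induced on $S_i$ by the binary members of $\C_N$ that induce $y$ on $S_j$, and interchange the variables. The claim follows.

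Now fix $j$ and compose the maps $x\mapsto e_{ij}(y,x)$ over all $i\neq j$. The result $e_j(y,x)$ induces $x$ on $S_j$ and $y$ on every other $S_i$. So we may take $m=e_r(\dots e_3(e_2(m_1,m_2),m_3)\dots,m_r)$.
\end{proof}

\begin{defn}
A \emph{left shift} is an operation $\chi(y,\bx)\,y$, where $\chi$ takes values in $N$ and depends only on the cosets of $N$ containing its arguments. A \emph{right shift} is an operation $y\,\chi(\bx)$, where $\chi$ is any function $G^n\to N$. A \emph{splitting operation} is a binary operation $d$ such that
$$d(y,x)\equiv y\quad\text{and}\quad d(yu,xv)=d(y,x)v\qquad\text{for all }x,y\in G\text{ and }u,v\in N.$$
\end{defn}

Every shift is bijective in $y$. If $h(y,\bx)\equiv y$ and every local operation of $h$ restricts on $N$ to the projection $y$, then $h$ is a left shift. A splitting operation takes a coset of $N$ from its first argument and a position within that coset from its second. The following dichotomy is the basis of all our inductions.

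\begin{lem}\label{lem:dichotomy}
Either every $h\in\C$ with $h(y,\bx)\equiv y$ is a left shift, or $\C$ contains a splitting operation.
\end{lem}
\begin{proof}
Suppose that the first alternative fails. Passing to a local operation, we obtain an idempotent $h\equiv y$ whose restriction to $N$ is not the projection $y$. By right translation and \eqref{eq:meet}, there are $\bb\in N^n$ and $j$ with $h(1,\bb)\notin K_j$. Change the entries of $(1,\dots,1)$ to those of $\bb$ one at a time. We find an index $i$ for which
$$h(y,b_1y,\dots,b_{i-1}y,x,y,\dots,y)$$
depends on $x$ as an operation on $S_j$.

Apply Lemma~\ref{lem:recover} to the operations induced on $S_j$ by the binary members of $\C$ that are congruent to $y$. We obtain $h_j(y,x)\equiv y$ that induces $x$ on $S_j$. Conjugation by $G$ provides such an $h_j$ for every $j$. Let $e(y,x)$ be the composite of the maps $y\mapsto h_j(y,x)$ for $1\leqslant j\leqslant r$. Then $e\equiv y$, and $e$ is independent of $y$ on each $S_j$, and hence on $N$. By right translation,
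\begin{equation}\label{eq:forget}
e(yu,x)=e(y,x)\qquad\text{whenever } y\equiv x\text{ and }u\in N.
\end{equation}

Let $d(y,x)$ be the composite, in some fixed order, of the maps $y\mapsto e(y,ax)$ for $a\in G$. Then $d\equiv y$. In the computations of $d(y,x)$ and $d(yu,x)$, with $u\in N$, all intermediate values lie in $yN$. By \eqref{eq:forget} the two computations agree from the step $a=yx^{-1}$ onwards. Thus $d(yu,x)=d(y,x)$, and so $d(yu,xv)=d(yv,xv)=d(y,x)v$ for $u,v\in N$.
\end{proof}

Suppose that $\C$ contains a splitting operation $d$. If $N$ has type A or Q, then $\C$ contains
\begin{equation}\label{eq:mu}
\mu(x,y,z)=m(x,d(x,y),d(x,z))=x\,d(x,y)^{-1}d(x,z),
\end{equation}
and $\mu(x,y,z)=xy^{-1}z$ whenever $y\equiv z$.

If $N$ has type U, then each local operation $f_\ba$ induces a projection $x_i$ on each $S_j$. We say that $f$ \emph{selects} $x_i$ at $(\ba,j)$, and we call the function $(\ba,j)\mapsto i$ the \emph{selector} of $f$. The selector depends only on $j$ and on the cosets $a_1N,\dots,a_nN$. By \eqref{eq:meet} it determines the restrictions to $N$ of all the $f_\ba$. The operation $d$ always selects its second variable. For $u_1,\dots,u_n\in\C$, in the variables $\bx$ and possibly others, set
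$$f[u_1,\dots,u_n]=f(d(x_1,u_1),\dots,d(x_n,u_n)).$$
Since $d(x_l,u_l)\equiv x_l$, the chain rule \eqref{eq:chain} gives:
\begin{equation}\label{eq:select}
\text{wherever $f$ selects $x_i$, the operation $f[u_1,\dots,u_n]$ selects what $u_i$ selects.}
\end{equation}

\section{Generation of $G$-clones}\label{sec:generation}

Throughout this section $k=|G|^2+2$. An operation $h(y,\bx)$ is \emph{invertible} if $h(\cdot,\bx)$ is a bijection for each $\bx$. A \emph{$\C$-map} is a map $G^n\to G^n$ all of whose coordinates lie in $\C$. The inverse of a bijective $\C$-map is one of its powers, and so is also a $\C$-map.

\begin{lem}\label{lem:lift}
Let $\C$ be a $G$-clone. The following hold:
\begin{enumerate}[(a)]
\item if $N$ is as in Section~\ref{sec:structure} and $\C$ has no splitting operation, then every $\C$-map that is bijective modulo $N$ is bijective;
\item if $M$ is an invariant normal subgroup, then every invertible member of $\C/M$ is induced by an invertible member of $\C$.
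\end{enumerate}
\end{lem}
\begin{proof}
For (a), some power of the map is the identity modulo $N$. By Lemma~\ref{lem:dichotomy}, this power acts on each coset of $N^n$ as left multiplication by a constant, so it is bijective.

For (b), by induction we may assume that $M=N$ is minimal. Let $h(y,\bx)\in\C$ be invertible modulo $N$. If there is no splitting operation, then (a), applied to $(h,\bx)$, shows that $h$ is invertible. If $d$ is a splitting operation, then $d(h,y)$ is invertible and congruent to $h$.
\end{proof}

The next result says that, after adding one variable, any operation can be turned into a projection by a change of coordinates.

\begin{lem}\label{lem:straighten}
Let $\C$ be a $G$-clone and let $g\in\C^{(n)}$. Then there is a bijective $\C$-map $\Phi(w,\bx)$ of $G^{n+1}$ whose first coordinate is $g(\bx)$.
\end{lem}
\begin{proof}
We use induction on $|G|$, the case $G=1$ being trivial. Let $N$ be as in Section~\ref{sec:structure}. By induction there is a $\C$-map $(g,g_1,\dots,g_n)$ that is bijective modulo $N$. By Lemma~\ref{lem:lift}(a) we may assume that $\C$ has a splitting operation $d$. It suffices to find $\psi_1,\dots,\psi_n\in\C$ such that $(g,\psi_1,\dots,\psi_n)$ is injective on every coset of $N^{n+1}$. Indeed, $\Phi=(g,d(g_1,\psi_1),\dots,d(g_n,\psi_n))$ then permutes these cosets and is injective on each.

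In types A and Q, let $\psi_i=\mu(x_i,g,d(g,w))=x_iv$, where $v=g^{-1}d(g,w)\in N$. Then $g(\psi_1,\dots,\psi_n)=gv$. So the values of $g,\psi_1,\dots,\psi_n$ determine $v$, and hence each $x_i$. They also determine $d(g,w)=gv$, and hence determine $w$ within its coset.

In type U, let $\psi_i=g[x_i,\dots,x_i,w,x_i,\dots,x_i]$, with $w$ in position $i$. By \eqref{eq:select}, wherever $g$ selects $x_l$, the operation $\psi_l$ selects $w$, and $\psi_i$ selects $x_i$ for $i\neq l$. So at any point of $G^{n+1}$, the local operations of $g,\psi_1,\dots,\psi_n$ permute the coordinates of each $S_j^{n+1}$. Injectivity follows from \eqref{eq:meet}.
\end{proof}

\begin{prop}\label{prop:step}
Let $\D$ be a $G$-clone and let $N$ be a minimal non-trivial $\D$-invariant normal subgroup. Let $\C$ be a subclone of $\D$ that contains $\D^{(k)}$ and satisfies $\C/N=\D/N$. The following hold:
\begin{enumerate}[(a)]
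\item $\D$ is generated by $\C$ and the shifts in $\D$;
\item if $N$ has no abelian composition factor, then $\C=\D$.
\end{enumerate}
\end{prop}
\begin{proof}
We use the notation of Section~\ref{sec:structure} for the clone $\D$. Note that $d$ and $\mu$ lie in $\C$ when they exist. Let $f\in\D^{(n)}$ and choose $g\in\C^{(n)}$ with $f\equiv g$. For (a) we distinguish three cases.

Suppose first that $\D$ has a splitting operation and that $N$ has type A or Q. Then $\mu(y,g,f)=y\,g^{-1}f$ is a right shift, and substituting $g$ for $y$ gives $f$.

Suppose next that $\D$ has no splitting operation. Apply Lemma~\ref{lem:straighten} to $\C$ and $g$. Regard $f$ and $g$ as functions of $(w,\bx)$ and set $h=f\circ\Phi^{-1}$. Then $h$ is congruent to $g\circ\Phi^{-1}$, which is the first projection. By Lemma~\ref{lem:dichotomy}, $h$ is a left shift, and $f=h\circ\Phi$.

Suppose finally that $\D$ has a splitting operation and that $N$ has type U. We claim that some $g'\in\C^{(n)}$ has the same selector as $f$. Given $g_1,g_2,g_3\in\C^{(n)}$, let $u_i=g_2[g_3,\dots,g_3,x_i,g_3,\dots,g_3]$, with $x_i$ in position $i$. By \eqref{eq:select}, the operation $g_1[u_1,\dots,u_n]$ selects the variable selected by $g_1$ and $g_2$ where these agree, and the variable selected by $g_3$ elsewhere. So the set of selectors of members of $\C^{(n)}$ is closed under a majority operation. Now take two points $(\ba,j)$ and $(\bb,l)$, and apply Lemma~\ref{lem:minor} with $J$ the set of indices that $f$ selects at these points. The minor $f^\sigma$ lies in $\C$ and makes the same two selections as $f$. The claim follows from Theorem~\ref{thm:bp}.

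Replace $g$ by $d(g,g')$. Then still $f\equiv g$, and now $f_\ba$ and $g_\ba$ agree on $N$ for all $\ba$. Define $\Phi$ and $h$ as in the previous case. By \eqref{eq:chain}, the local operations of $h$ agree on $N$ with those of the projection $g\circ\Phi^{-1}$. Hence $h$ is a left shift, and (a) is proved.

For (b), fix an arity and a side, left or right. We need only consider right shifts when $\mu$ exists. Composing shifts in the variable $y$ multiplies their functions $\chi$ pointwise. So the functions $\chi$ of the shifts in $\C$ and in $\D$ form groups $P\leqslant Q$ of $N$-valued functions. Lemma~\ref{lem:minor}, with $J$ consisting of the index of $y$, shows that $P$ and $Q$ have the same projection to each pair of points. Also $P$ projects onto $N$ at each point: for $u\in N$, use the left shift $uy$ or the right shift $\mu(y,x_1,ux_1)=yx_1^{-1}ux_1$. Lemma~\ref{lem:subdirect} gives $P=Q$, and so $\C=\D$ by the proof of (a).
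\end{proof}

\begin{thm}\label{thm:generation}
Every $G$-clone is generated by its invertible members and its members of arity $|G|^2+2$.
\end{thm}
\begin{proof}
We use induction on $|G|$ and may assume that $G\neq1$. Let $\D$ be a $G$-clone, let $\C$ be generated by the stated members of $\D$, and let $N$ be a minimal non-trivial $\D$-invariant normal subgroup. Lemma~\ref{lem:lift}(b) and induction give $\C/N=\D/N$. Since shifts are invertible, Proposition~\ref{prop:step}(a) gives $\C=\D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:related}]
For a $G$-clone $\C$, let $\Gamma_n(\C)$ be the set of functions $\bx\mapsto h(\cdot,\bx)$ from $G^n$ to $\sym{G}$, where $h\in\C^{(n+1)}$ is invertible. These sets are groups under pointwise composition, and together they are closed under minors. By Theorem~\ref{thm:am} the family $(\Gamma_n(\C))_{n\geqslant1}$ is eventually constant along any descending chain of $G$-clones. So is the finite set $\C^{(k)}$. By Theorem~\ref{thm:generation} the chain is eventually constant, and Lemma~\ref{lem:transfer} gives the first assertion.

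Now let $\C\in\Int(G)$, regarded as a clone on $\Omega$. Let $\C[n]$ be the clone of all operations that preserve the relation $\C^{(n)}\subseteq\Omega^{\Omega^n}$. Then $\C[n]$ has the same operations of arity at most $n$ as $\C$. Hence $\C[1]\supseteq\C[2]\supseteq\cdots$ is a chain in $\Int(G)$ with intersection $\C$, and so $\C=\C[n]$ for some $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:taylor}]
Let $\C$ be a $G$-clone with a Taylor operation. We show by induction on $|G|$ that some $t(x,y,z)\in\C$ is bijective both in $x$ and in $z$. We may assume that $G\neq1$. Let $N$ be as in Section~\ref{sec:structure}, and choose $t\in\C$ with this property modulo $N$. If there is no splitting operation, then $t$ has the property by Lemma~\ref{lem:lift}(a). Suppose that $d$ is a splitting operation. A Taylor operation cannot induce a projection on $S_1$, so $N$ has type A or Q. By \eqref{eq:mu}, the operation $\mu$ is injective as $x$ ranges over a coset of $N$, and also as $z$ does. Hence $d(t,\mu)$ has the required property.

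For each $y$, the rule $x*z=t(x,y,z)$ now defines a quasigroup. Its divisions $/$ and $\backslash$ are obtained by iterating $t$, so they are members of $\C$ with $y$ as an extra variable. The usual quasigroup term $(x/(y\backslash y))*(y\backslash z)$ is a Mal'cev operation in $\C$.
\end{proof}

\section{Transitive groups}\label{sec:transitive}

In this section $G\leqslant\sym{\Omega}$ is transitive, $|\Omega|\geqslant2$ and $k=|G|^2+2$. Let $B$ be the largest normal subgroup of $G$ with no abelian composition factor. For $K\leqslant G$, the set
$$X_K=\{\omega\in\Omega\mid G_\omega\leqslant K\}$$
is $K$-invariant. Hence $L(K)$ is normal in $\core_G(K)$, and so is subnormal in $G$. It follows that $L(K)$ has no abelian composition factor if and only if $L(K)\leqslant B$.

\begin{prop}\label{prop:infinite}
If $L(K)\nleqslant B$ for some proper subgroup $K$, then $\Int(G)$ contains an infinite ascending chain.
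\end{prop}
\begin{proof}
Let $\overline G=G/B$. A minimal non-trivial subnormal subgroup of $\overline{L(K)}$ is simple and subnormal in $\overline G$. By the maximality of $B$ it has prime order $p$. Choose $u\in L(K)$ mapping to a generator, and let $P$ be the normal closure of $u$ in $G$. Then $P\leqslant\core_G(K)$, and $\overline P$ is a $p$-group, of class $c$ say.

For a function $\chi:(G/K)^n\to\langle u\rangle$ define
$$F_\chi(y,\bx)=\chi(x_1y^{-1}K,\dots,x_ny^{-1}K)\,y.$$
This operation commutes with right translations. We check that $F_\chi(y,\bx)\omega$ is determined by the points $\alpha=y\omega$ and $\beta_i=x_i\omega$. If $\alpha\notin X_K$, then $u$ fixes $\alpha$ and $F_\chi(y,\bx)\omega=\alpha$. Suppose that $\alpha\in X_K$. Since $x_iy^{-1}$ maps $\alpha$ to $\beta_i$, these two points determine $x_iy^{-1}G_\alpha$, and hence $x_iy^{-1}K$. So they determine the value of $\chi$, as required. By Lemma~\ref{lem:transfer}, the clone $\C_t$ generated by the left translations and the $F_\chi$ with $n\leqslant t$ lies in $\Int(G)$.

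Fix $t$. Let $W_n$ be the subgroup of $P^{G^n}$ generated by the functions that depend on at most $t+1$ variables. We claim that every member of $\C_t^{(n)}$ has the form $\psi(\bx)gx_i$ with $\psi\in W_n$ and $g\in G$. The projections have this form, and left translations preserve it. If $f_0,\dots,f_s$ have this form, with $s\leqslant t$, then the cosets $f_lf_0^{-1}K$ together depend on at most $t+1$ variables, because $P\leqslant\core_G(K)$. So $F_\chi(f_0,\dots,f_s)$ has this form too, and the claim holds.

The image of $W_n$ in $\overline P^{\,G^n}$ has $O(n^{t+1})$ generators, class at most $c$ and exponent at most $|\overline P|$. Its order is therefore $2^{O(n^{c(t+1)})}$. Hence the members of $\C_t^{(n)}$ yield at most $2^{O(n^{c(t+1)})}$ functions $G^n\to\overline G$. On the other hand $|G:K|\geqslant2$, so the $n$-ary operations $F_\chi$ yield at least $2^{2^{n-1}}$ such functions. Thus no $\C_t$ contains every $F_\chi$, and the chain $\C_1\subseteq\C_2\subseteq\cdots$ is not eventually constant.
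\end{proof}

For the converse we need a suitable invariant normal subgroup inside $B$. The main case is that in which the point-stabilisers generate $G$.

\begin{lem}\label{lem:R}
Suppose that the point-stabilisers generate $G$. Let $R$ be generated by the subgroups $L(K)$ with $K$ maximal in $G$. The following hold:
\begin{enumerate}[(a)]
\item $R$ is normal in $G$ and is a join of intersections of point-stabilisers;
\item if $g\in G$ and the stabilisers of the points moved by $g$ generate a proper subgroup of $G$, then $g\in R$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $K$ be maximal. Then $X_K\neq\Omega$. Both parts follow once we show that $L(K)$ equals the pointwise stabiliser $E$ of $\Omega\setminus X_K$, that is, that $E\leqslant\core_G(K)$. If $X_K$ is empty, then $E=1$. Otherwise the setwise stabiliser of $X_K$ is a proper subgroup containing $K$, so it equals $K$, and $E\leqslant K$. For $g\notin K$ the set $gX_K=X_{gKg^{-1}}$ contains a point $\omega\notin X_K$. Hence $E\leqslant G_\omega\leqslant gKg^{-1}$.
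\end{proof}

Keep the hypothesis and notation of Lemma~\ref{lem:R}. Let $U$ be the group of permutations of the set $G$ that preserve the left coset partition of every $G_\omega$. By part (a), $U$ acts on $G/R$. Let $U_R$ be the kernel of this action. For $n\geqslant0$, let $\F_n$ be the group of functions $\gamma:G^n\to U$ such that, for each $\omega$, the permutation induced by $\gamma(\bx)$ on $G/G_\omega$ depends only on $x_1\omega,\dots,x_n\omega$. We call $\gamma$ \emph{absorbing} if $\gamma(\bx)\in U_R$ whenever some $x_i$ equals $1$. The use of absorbing functions to bound arities is familiar from the theory of higher commutators; see \cite{amud}.

\begin{lem}\label{lem:absorbing}
If $n\geqslant|\Omega|$, then every absorbing member of $\F_n$ takes all its values in $U_R$.
\end{lem}
\begin{proof}
Define the \emph{support} of $\gamma\in\F_n$ to be the set of $\omega$ such that some value of $\gamma$ acts non-trivially on $G/G_\omega$. Let $\Lambda(n,s)$ be the subgroup of $\F_n$ generated by its $U_R$-valued members and its members with support of size at most $s$. This subgroup is normal. We have $\Lambda(n,|\Omega|)=\F_n$, and all members of $\Lambda(n,0)$ are $U_R$-valued. For $a\in G$ let $\varepsilon_a:\F_n\to\F_{n-1}$ be the homomorphism given by setting $x_1=a$. We claim that, for $n,s\geqslant1$,
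\begin{equation}\label{eq:descent}
\varepsilon_1(\gamma)^{-1}\varepsilon_a(\gamma)\in\Lambda(n-1,s-1)\qquad\text{for all }\gamma\in\Lambda(n,s).
\end{equation}

This says that two homomorphisms into $\F_{n-1}/\Lambda(n-1,s-1)$ agree, so it suffices to check it on generators. It is clear for $U_R$-valued $\gamma$. Let $\gamma$ have support $X$ with $|X|\leqslant s$, and let $H=\langle G_\omega\mid\omega\in X\rangle$. If $\pi$ is a value of $\gamma$ and $y\in G$, then $y^{-1}\pi(y)$ fixes every point outside $X$. So if $H\neq G$, then $\gamma$ is $U_R$-valued by Lemma~\ref{lem:R}(b). Suppose that $H=G$. For $b\in G$, $\omega\in X$ and $g\in G_\omega$ we have $bg\omega=b\omega$, so the support of $\varepsilon_b(\gamma)^{-1}\varepsilon_{bg}(\gamma)$ lies in $X\setminus\{\omega\}$. Writing $a$ as a product of such elements $g$ proves \eqref{eq:descent}.

If $\gamma\in\Lambda(n,s)$ is absorbing, then $\varepsilon_1(\gamma)$ is $U_R$-valued. By \eqref{eq:descent}, each $\varepsilon_a(\gamma)$ is then an absorbing member of $\Lambda(n-1,s-1)$. Start with $s=|\Omega|$ and substitute arbitrary values for the first $|\Omega|$ variables. We arrive in $\Lambda(n-|\Omega|,0)$, and the lemma follows.
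\end{proof}

\begin{prop}\label{prop:finite}
If $L(K)\leqslant B$ for every proper subgroup $K$, then every $\C\in\Int(G)$ is generated by $\C^{(k)}$.
\end{prop}
\begin{proof}
It suffices to find an invariant normal subgroup $R\leqslant B$ such that $\C/R$ is generated by its $k$-ary members. Indeed, let $\C'$ be generated by $\C^{(k)}$, and take a maximal chain $R=R_0>\dots>R_l=1$ of $\C$-invariant normal subgroups of $G$. Then $\C'/R_0=\C/R_0$, and Proposition~\ref{prop:step}(b) gives $\C'/R_i=\C/R_i$ for $i=1,\dots,l$ in turn.

Suppose first that the point-stabilisers generate a proper subgroup. This subgroup is invariant and normal. Let $R$ be maximal among the proper invariant normal subgroups that contain it. Then $R=L(R)\leqslant B$. Apply Section~\ref{sec:structure} to $\C/R$ with $N=G/R$. Right translations give isomorphisms between the algebras $S_j$, so $\C/R$ acts faithfully on $S_1$ by \eqref{eq:meet}. In type U the clone of $S_1$ is generated by unary operations, and in type A by ternary operations. In type Q it contains a majority operation, so it is generated by its $k$-ary members by Theorem~\ref{thm:bp} and Lemma~\ref{lem:minor}.

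Suppose now that the point-stabilisers generate $G$, and take $R$ from Lemma~\ref{lem:R}. Then $R$ is invariant and $R\leqslant B$. By Theorem~\ref{thm:generation} and Lemma~\ref{lem:lift}(b), it suffices to show that every invertible member of $\C$ is congruent modulo $R$ to a member of $\C'$.

Adding a dummy variable if necessary, consider the group of invertible operations $h(y,z,x_1,\dots,x_n)$ in $\C$, under composition in $y$. Call $h$ \emph{negligible} if it is congruent to $y$ modulo $R$. The function $\bx\mapsto h(\cdot,1,\bx)$ lies in $\F_n$. By right translation, it is $U_R$-valued if and only if $h$ is negligible. For $I\subseteq\{1,\dots,n\}$ let $h_I$ be obtained from $h$ by substituting $z$ for each $x_i$ with $i\notin I$. The map $h\mapsto h_I$ is an endomorphism of our group, and $(h_I)_J=h_{I\cap J}$.

List the subsets of $\{1,\dots,n\}$ in order of non-decreasing size. Suppose that $h_J$ is negligible for every $J$ preceding $I$, and write $h=h_Ih'$. Then $h'_J=(h_{I\cap J})^{-1}h_J$ is negligible for $J=I$ and for every $J$ preceding $I$. If $|I|<|\Omega|$, then $h_I$ depends on at most $|\Omega|+1\leqslant k$ variables, so $h_I\in\C'$. If $|I|\geqslant|\Omega|$, then $h_I$ gives an absorbing member of $\F_{|I|}$, so $h_I$ is negligible by Lemma~\ref{lem:absorbing}. We continue with $h'$ and the next subset. At the end of the list, the original operation has been written as a product of members of $\C'$ and negligible operations, as required.
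\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a) and (b)]
There are only finitely many operations of arity $k$ on $\Omega$, so (a) follows from Proposition~\ref{prop:finite}. There are only countably many finite sets of relations on $\Omega$, so (b) follows from Theorem~\ref{thm:related} and Proposition~\ref{prop:infinite}.
\end{proof}

\section{Intransitive groups}\label{sec:intransitive}

As in \cite{janov}, we exhibit an infinite set of operations, none of which is generated by the others.

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Since $G$ is intransitive and $|\Omega|\geqslant3$, there is a $G$-invariant proper subset $\Delta$ of $\Omega$ with $|\Delta|\geqslant2$. Fix $\delta\in\Delta$. Put $[x]=0$ for $x\in\Delta$ and $[x]=1$ otherwise, and apply this to tuples coordinatewise. For $n\geqslant4$ let $\rho_n\subseteq\{0,1\}^n$ consist of the tuples of weight $0$, $1$ or $n-1$, and define
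$$f_n(y,\bx)=\begin{cases}\delta&\text{if } y\in\Delta\text{ and }[\bx]\notin\rho_n,\\ y&\text{otherwise.}\end{cases}$$
For $I\subseteq\{4,5,\dots\}$ let $\C_I$ be generated by $G$ and the $f_m$ with $m\in I$.

For each $t(\bx)\in\C_I$ there are a variable $x_i$, an element $g\in G$ and a conjunction $\varphi$ of conditions $([x_{j_1}],\dots,[x_{j_m}])\in\rho_m$, with $m\in I$, such that:
\begin{enumerate}[(i)]
\item $[t(\bx)]=[x_i]$;
\item $t(\bx)=gx_i$ if $x_i\notin\Delta$ or $\varphi$ holds;
\item in all other cases, $t(\bx)$ is determined by $[\bx]$.
\end{enumerate}
This follows by induction on terms. For $f_m(t_0,\dots,t_m)$ we take the data of $t_0$, and add to $\varphi$ the condition on the variables that (i) assigns to $t_1,\dots,t_m$. Since every $\rho_m$ contains the zero tuple, (ii) shows that $\C_I\in\Int(G)$.

It remains to show that $f_n\notin\C_I$ when $n\notin I$. Suppose otherwise. The variable that (i) assigns to $f_n$ is $y$. For fixed $\bx$, the function $f_n(\cdot,\bx)$ is injective on $\Delta$ exactly when $[\bx]\in\rho_n$. By (ii) and (iii), this happens exactly when $\varphi$ holds with $[y]=0$. So $\rho_n(z_1,\dots,z_n)$ is equivalent to a conjunction of conditions $(v_1,\dots,v_m)\in\rho_m$, where $m\neq n$ and each $v_j$ is one of $z_1,\dots,z_n,0$.

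Consider one such condition, and suppose that it involves $l\geqslant2$ distinct variables. Testing it on tuples of weight one shows that each of them occurs once or $m-1$ times. If one occurs $m-1$ times, then $l=2$, and a suitable tuple of weight $n-1$ gives $(v_1,\dots,v_m)$ weight $m$, which is impossible. So each occurs once. The tuples of weight $n-1$ now produce weight $l-1$, and also weight $l$ if $l<n$. If $l=n$, this forces $m=n$. If $l<n$, then $l-1$ and $l$ both lie in $\{0,1,m-1\}$, which is impossible for $l\geqslant2$ and $m\geqslant4$.

Thus every condition involves at most one variable. Each variable takes both values on $\rho_n$, so every condition holds identically. This is a contradiction, since $\rho_n$ has no tuple of weight two. Hence the clones $\C_I$ are distinct.
\end{proof}

\section{Examples}

The first example shows that Theorem~\ref{thm:main} takes a simple form for regular groups.

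\begin{eg}
Let $G$ be regular. Then $L(K)=\core_G(K)$ for all $K$. So $\Int(G)$ is finite if and only if no proper normal subgroup of $G$ has an abelian composition factor. For instance, the regular representation of $\sym{5}$ has a finite interval, while that of $\alt{5}\times\mathrm C_2$ has a countably infinite one. These two groups have the same composition factors.
\end{eg}

\begin{eg}
Let $G$ be transitive and nilpotent of composite order. A point-stabiliser lies in a normal subgroup $K$ of prime index, and $L(K)=K\neq1$. So $\Int(G)$ is countably infinite.
\end{eg}

\begin{eg}
Let $G$ be transitive and non-regular, and suppose that each normal subgroup is transitive or semiregular, as in \cite{bermar}. Then the point-stabilisers generate $G$. Suppose that $K<G$ and $L(K)\neq1$. Then $X_K$ is neither empty nor $\Omega$. So $\core_G(K)$ is intransitive and contains a non-identity element with a fixed point, a contradiction. Hence every $L(K)$ is trivial and $\Int(G)$ is finite.
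\end{eg}

The last example gives non-regular groups that are not collapsing, on both sides of the criterion.

\begin{eg}
Let $G=A\wr\sym{3}$ act imprimitively on $15$ points, where $A$ is $\alt{5}$ or $\sym{5}$. A proper subgroup $K$ with $X_K\neq\emptyset$ is the stabiliser of a point or of a block. In the first case $L(K)=1$, and in the second $L(K)\cong A$. Thus $\Int(G)$ is finite for $A=\alt{5}$ and countably infinite for $A=\sym{5}$. Neither group is collapsing, since the operations $F_\chi$ in the proof of Proposition~\ref{prop:infinite} can be formed from any non-identity $u\in L(K)$.
\end{eg}

\section{Open problems}

\subsection{Collapsing groups}
Theorem~\ref{thm:main} makes $|\Int(G)|$ computable, but it does not say in group-theoretic terms when this number is $1$. The operations $F_\chi$ show that a collapsing group has $L(K)=1$ for every proper subgroup $K$. This condition is not sufficient. It holds for the affine group $G$ of $\mathbb Z/9\mathbb Z$, and yet $G$ and $x+3y$ generate a clone in $\Int(G)$.

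\vspace{.25cm}
\textbf{Problem 1:} Find a group-theoretic characterisation of the collapsing permutation groups.

\subsection{Other monoids}
Szendrei's problem remains open for monoids that are not groups. Our argument uses the group property from Lemma~\ref{lem:simple} onwards, and the following seems a natural next step.

\vspace{.25cm}
\textbf{Problem 2:} Is there an algorithm that, given a transformation monoid $M$ on a finite set, decides whether $\Int(M)$ is finite, countably infinite or uncountable?

\end{document}
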